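\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\I}{\mathbf I}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cid}{\stackrel{\rm d}{\rightarrow}}
\newcommand{\cip}{\stackrel{\P}{\rightarrow}}

\begin{document}
\title[Extremes of sample partial correlations]{Extremes of sample partial correlations:\\ from Gumbel to Tracy--Widom fluctuations}
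\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the limit law of the largest spurious sample partial correlation computed from $n$ observations of a $p$-dimensional Gaussian vector, where $n\ge p\to\infty$. The precision matrix is well conditioned but need not be sparse. The answer depends on $\gamma=\lim (\log p)/(n-p+1)$ and changes at $\gamma_c=\frac14\log\frac43$. For $\gamma=0$ the extremes form a Poisson process. For $0<\gamma<\gamma_c$ this process is shifted by an independent normal variable. For $\gamma>\gamma_c$ the maximum is asymptotically a function of the smallest eigenvalue of the whitened sample covariance matrix. It then has Tracy--Widom fluctuations if $n-p\to\infty$ and a hard edge limit if $n-p$ is fixed. As an application we obtain the limiting familywise error rate of Bonferroni and \v Sid\'ak selection in Gaussian graphical models for every $\gamma\ne\gamma_c$.
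\end{abstract}
\maketitle

\section{Introduction}

Graphical models are a standard way to describe the dependence among many variables, for instance genes or regions of the brain. In a Gaussian graphical model two variables are joined by an edge exactly when their partial correlation, given all other variables, is not zero. The classical way to select the graph is to test all sample partial correlations simultaneously \cite{DP04,DP07}. False edges are then produced by the largest sample partial correlations among the pairs that are not joined.

For ordinary sample correlations the behavior of such extremes in high dimension has been understood since the work of Jiang \cite{Ji} and Cai and Jiang \cite{CJ}. For partial correlations the question has, as far as we know, remained open, even for independent variables and $p/n\to1/2$. The purpose of this paper is to answer it.
\medskip

Let $\x_1,\dots,\x_n$ be independent $N(0,\Sigma)$ vectors in $\R^p$, where $p=p_n\le n$ tends to infinity, and let $\Omega=\Sigma^{-1}$. The sample partial correlations are
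\[
\hat\rho_{ij}=-\frac{(W^{-1})_{ij}}{\sqrt{(W^{-1})_{ii}(W^{-1})_{jj}}},\qquad W=\sum_{t=1}^n\x_t\x_t^\top .
\]
(If the mean is estimated, replace $n$ by $n-1$ throughout.) Put $m=n-p+1$. If $\Omega_{ij}=0$, then $\hat\rho_{ij}$ has a density proportional to $(1-r^2)^{m/2-1}$ on $(-1,1)$, and we write $\bar F_m(r)=\P(|\hat\rho_{ij}|>r)$. For a set $\cE=\cE_n$ of pairs $i<j$ with $\Omega_{ij}=0$ we study
\begin{equation}\label{eq:def}
M_n=\max_{(i,j)\in\cE}|\hat\rho_{ij}|,\qquad N_n=\sum_{(i,j)\in\cE}\varepsilon_{T_{ij}},\qquad T_{ij}=-\log\big(|\cE|\,\bar F_m(|\hat\rho_{ij}|)\big),
\end{equation}
where $\varepsilon_x$ is the unit mass at $x$. If the $\hat\rho_{ij}$ were independent, $N_n$ would converge to a Poisson process with intensity $e^{-x}dx$. The actual behavior depends on
\[
\gamma=\lim_{n\to\infty}\frac{\log p}{m}\in[0,\infty],\qquad\text{with critical value}\quad \gamma_c=\frac14\log\frac43 .
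\]
It is summarized in Table~\ref{tab}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|}
\hline
Regime & Limit of $M_n$ & Fluctuations & Result\\ \hline
$\gamma=0$ & $0$ & Gumbel & Thm.~\ref{thm:sub}\\ \hline
$0<\gamma<\gamma_c$ & in $(0,1/2)$ & Gumbel plus independent normal & Thm.~\ref{thm:sub}\\ \hline
$\gamma>\gamma_c$, $m\to\infty$ & in $(1/2,1]$ & Tracy--Widom & Thm.~\ref{thm:tw}\\ \hline
$m$ fixed & $1$ & hard edge law & Thm.~\ref{thm:hard}\\ \hline
\end{tabular}
\medskip
\caption{The largest spurious sample partial correlation.}\label{tab}
\end{table}

\subsection{Related literature on correlations and partial correlations}
The Gumbel limit for the largest sample correlation is due to \cite{Ji}. Point process versions are given in \cite{HMY} and, for a family of random correlation matrices, in \cite{Ha}. Under $\Omega_{ij}=0$, the variable $\hat\rho_{ij}$ has the law of an uncentered sample correlation of two independent normal samples of size $m+1$. For the maximum of $p(p-1)/2$ such ordinary correlations, \cite{CJ} obtains an extreme value limit for every $\gamma\in[0,\infty]$ as $m\to\infty$. The last three rows of Table~\ref{tab} are therefore caused by dependence alone.

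The simultaneous tests of \cite{DP04,DP07} are justified for fixed $p$. Gaussian approximations for the whole matrix of sample partial correlations are proved in \cite{WKR,KRW}. They allow non-Gaussian data but require $p$ to be much smaller than $n$. The methods of \cite{Liu,CQYZ} allow large $p$, but they use regularized estimators and assume that $\Omega$ is sparse. The papers \cite{HR,NRR} treat screening with $p\gg n$, where $W$ is singular and different statistics are needed. For $p/n\to y<1$, the joint law of finitely many diagonal entries of $W^{-1}$ is found in \cite{DD}. None of these results gives the law of $M_n$ when $p$ is comparable to $n$.

\subsection{Structure of this paper}
Section~\ref{sec:main} states the limit theorems, explains the method and gives the application to model selection. The theorems are proved in Section~\ref{sec:proofs}. The estimates on Wishart matrices used there are established in Section~\ref{sec:aux}.

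\subsection{Notation}
We write $\cid$ and $\cip$ for convergence in distribution and in probability as $n\to\infty$, and ``whp'' for ``with probability tending to one''. Positive constants $c,C$ do not depend on $n$ and may change between occurrences. We write $a_n\asymp b_n$ if $c\le a_n/b_n\le C$, and $a_n\sim b_n$ if $a_n/b_n\to1$. The Euclidean, operator and $L^2(\P)$ norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_2$. Throughout,
\[
L=\log p,\qquad I(r)=-\log(1-r^2),\qquad \kappa(r)=\frac{1+r}{1-r}.
\]

\section{Main results}\label{sec:main}

Let $R$ be the matrix with entries $R_{ij}=\Omega_{ij}/\sqrt{\Omega_{ii}\Omega_{jj}}$. We assume that, for some constant $K$,
\begin{equation}\tag{A}\label{A}
\|R\|\le K,\qquad \|R^{-1}\|\le K,\qquad |\cE|\ge p^2/K .
\end{equation}
This covers independent variables, with $\cE$ the set of all pairs. It also covers graphs in which a positive fraction of all pairs are edges.

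\subsection{The point process below the critical value}
Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$, and let $Z$ be a standard normal variable independent of them.

\begin{theorem}\label{thm:sub}
Assume \eqref{A} and $0\le\gamma<\gamma_c$. Define $\rho\in[0,1/2)$ and $\sigma\ge0$ by
\[
\rho^2=1-e^{-4\gamma},\qquad \sigma^2=\frac12\log\frac{(1-\rho^2)^4}{1-4\rho^2}.
\]
Then, as point processes on $(-\infty,\infty]$,
\[
N_n\cid N=\sum_{i\ge1}\varepsilon_{-\log\Gamma_i+\sigma Z-\sigma^2/2}.
\]
In particular $\max_{\cE}T_{ij}\cid-\log\Gamma_1+\sigma Z-\sigma^2/2$ and $M_n\cip\rho$.
\end{theorem}

\begin{remark}
We have $\sigma=0$ exactly when $\gamma=0$. This case includes all sequences with $\limsup p/n<1$. By the tail formula \eqref{eq:tail} below, the theorem then gives
\[
\P\Big(-\frac m2\log(1-M_n^2)-\log|\cE|+\frac12\log(\pi\log|\cE|)\le x\Big)\to\exp(-e^{-x}).
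\]
\end{remark}

\subsection{The maximum above the critical value}
Let $\lambda_*$ be the smallest eigenvalue of $\Sigma^{-1/2}W\Sigma^{-1/2}$. The function
\[
\Psi(w)=w-2-\log\frac{1+w}4,\qquad w>0,
\]
is increasing and $\Psi(2)=4\gamma_c$. If $\gamma>\gamma_c$, the solution $w_n$ of $\Psi(w_n)=4(\log p)/m$ therefore satisfies $\liminf w_n>2$. We write $\mathrm{TW}_1$ for the Tracy--Widom law of the Gaussian orthogonal ensemble.

\begin{theorem}\label{thm:tw}
Assume \eqref{A}, $\gamma_c<\gamma\le\infty$ and $m\to\infty$. Then
\[
\Big(\frac m2\Big)^{2/3}\frac{w_n-1}{w_n-2}\Big(\log\frac{1+M_n}{1-M_n}-\log(w_n^2-1)\Big)\cid \mathrm{TW}_1 .
\]
The left-hand side equals $(m/2)^{2/3}(1-4p\lambda_*/m^2)+o_\P(1)$.
\end{theorem}

For fixed $m$, the variable $p\lambda_*$ converges in distribution to a positive random variable $\Lambda_m$ \cite[Theorem 1]{RR}. For example, $\P(\Lambda_1>x)=e^{-x/2-\sqrt x}$ by \cite{Ed}.

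\begin{theorem}\label{thm:hard}
Assume \eqref{A} and let $m$ be fixed. Then
\[
2(\log p)^2(1-M_n)=p\lambda_*\,(1+o_\P(1))\cid\Lambda_m .
\]
\end{theorem}

\begin{remark}
(a) For independent variables with the same marginal law, $1-M_n$ would be of order $p^{-4/m}$ when $m$ is fixed. The true order is $(\log p)^{-2}$.

(b) Up to passing to subsequences, the three theorems cover every growth rate of $p\le n$ except $\gamma=\gamma_c$. We do not treat this critical case, nor non-Gaussian data.
\end{remark}

\subsection{Main challenges in the proofs}
Ordinary sample correlations of disjoint pairs of independent variables are independent. Partial correlations are not, because each of them depends on all the data. We recover independence by viewing $W^{-1}$ as a corner of a much larger inverse Wishart matrix. Given the spectrum of the large matrix, the $-\hat\rho_{ij}$ are essentially cosines of angles between Gaussian vectors. The consistency of the inverse Wishart laws used here is classical \cite{Da}. The resulting mixture is a finite form of the ergodic decomposition studied in \cite{As,AN}.

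For $\gamma<\gamma_c$ we apply the Chen--Stein method \cite{BHJ} conditionally on the spectrum and conclude with Kallenberg's criterion. As in the work on sums and extremes in \cite{FJLX,HK}, we isolate the few terms that depend strongly on a given exceedance and show that they are negligible. In our setting the conditional intensity stays random. It is the exponential of a linear statistic of the spectrum, and this produces $Z$.

The relevant exponential tilt reaches the edge of the spectrum when the correlation equals $1/2$. Beyond that point an extreme pair has a large component along one eigenvector, and the corresponding eigenvalue decides the fluctuations. A similar passage from Gaussian to Tracy--Widom fluctuations occurs in the spherical Sherrington--Kirkpatrick model \cite{BL}. Our lower bound in this regime is a truncated second moment argument of the kind used for the mutual covering lemma \cite{EM}. We control the spectrum by loop equations, a method used for central limit theorems in \cite{Jo} and for local laws in \cite{BMP}.

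\subsection{An application to graphical model selection}
Include the edge $(i,j)$ when its exact $p$-value $\bar F_m(|\hat\rho_{ij}|)$ is at most $t_n$, where $\binom p2t_n\to\tau\in(0,\infty)$. At nominal level $\beta$, the Bonferroni rule has $\tau=\beta$ and the \v Sid\'ak rule has $\tau=-\log(1-\beta)$.

\begin{corollary}\label{cor}
Let $\cE$ be the set of all non-edges. Assume \eqref{A} and $|\cE|/\binom p2\to\pi_0$. If $\gamma<\gamma_c$, the number of false edges converges in distribution to a mixed Poisson variable with random mean $\pi_0\tau e^{\sigma Z-\sigma^2/2}$. The familywise error rate then tends to
\[
1-\E\exp\big(-\pi_0\tau e^{\sigma Z-\sigma^2/2}\big).
\]
If $\gamma>\gamma_c$, the familywise error rate tends to zero.
\end{corollary}

For independent variables the \v Sid\'ak rule is thus asymptotically exact when $\gamma=0$. By Jensen's inequality it is strictly conservative when $0<\gamma<\gamma_c$. For $\gamma>\gamma_c$ its size tends to zero, and Theorems~\ref{thm:tw} and \ref{thm:hard} provide the correct critical values.

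\section{Proofs}\label{sec:proofs}

\subsection{Reduction to a Gaussian mixture}\label{sec:red}
Rescaling the variables changes neither $\hat\rho_{ij}$ nor $\lambda_*$, so we assume $\Omega=R$. The unit vectors $v_i=R^{1/2}e_i$ satisfy $v_i^\top v_j=R_{ij}$. With $H=m(\Sigma^{-1/2}W\Sigma^{-1/2})^{-1}$ we have
\[
\hat\rho_{ij}=-\cos_H(v_i,v_j),\qquad \cos_H(v,v'):=\frac{v^\top Hv'}{\sqrt{v^\top Hv\;v'^\top Hv'}},\qquad \lambda_*=\frac m{\|H\|}.
\]
Let $H_k=mV^{-1}$, where $V$ is a standard $k\times k$ Wishart matrix with $m+k-1$ degrees of freedom. Then $H$ has the law of $H_p$. The density of $H_k$ is
\begin{equation}\label{eq:fk}
f_k(H)=\frac{(\det H)^{-k}e^{-mJ(H)/2}}{C_k(m)},\qquad J(H)=\log\det H+\tr H^{-1}-k .
\end{equation}
The Wishart normalizing constant and Stirling's formula give, for real $m\to\infty$,
\begin{equation}\label{eq:Ck}
C_k(m)\asymp m^{-k(k+1)/4},\qquad C_2(m)=\frac{4\pi\Gamma(m)e^m}{m^{m+1}}\sim2\Big(\frac{2\pi}m\Big)^{3/2}.
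\end{equation}
The compression of $H_d$ to a fixed $k$-dimensional subspace has the law of $H_k$ \cite[Theorem 3.2.11]{Mu}.

For $d\ge p$ let $\lambda_1<\dots<\lambda_d$ be the eigenvalues of a standard $d\times d$ Wishart matrix with $m+d-1$ degrees of freedom. Let $X$ be an independent $d\times p$ matrix of independent standard normal variables, and put
\[
\alpha_k=\frac{m^2}{4d\lambda_k},\qquad A=\operatorname{diag}(\alpha_1,\dots,\alpha_d),\qquad \tilde H=\frac4mX^\top AX .
\]
Write $X=\sqrt d\,OT$ with $T=(X^\top X/d)^{1/2}$. Then $O$ is a uniform orthonormal frame independent of $T$. Hence $\tilde H=TH'T$, where $H'=mO^\top\operatorname{diag}(1/\lambda_k)O$ has the law of $H_p$ and is independent of $T$. For fixed $n$ and $d\to\infty$ we have $T\to\I$ in probability. As $f_p$ is continuous, Scheff\'e's lemma shows that the law of $\tilde H$ tends to that of $H_p$ in total variation.

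We use two results of Ram\'irez and Rider \cite[Theorems 1 and 3]{RR}; see also \cite{BF}. For fixed $m$, $d\lambda_1$ converges in law to $\Lambda_m$ as $d\to\infty$. As $m\to\infty$, $(m^2/4-\Lambda_m)/(m/2)^{4/3}$ converges in law to $\mathrm{TW}_1$. (They state this with $m+1$ in place of $m$ in the normalization, which is equivalent.)

Choose $d=d_n\ge m^2p$ so large that the total variation distance above is at most $p^{-10}$ and the L\'evy distance between the laws of $d\lambda_1$ and $\Lambda_m$ is at most $1/n$. Then $\omega:=1/\alpha_1$ satisfies
\begin{equation}\label{eq:omega}
(m/2)^{2/3}(1-\omega)\cid\mathrm{TW}_1\quad\text{if }m\to\infty,\qquad m^2\omega/4\cid\Lambda_m\quad\text{if $m$ is fixed.}
\end{equation}
In the rest of Section~\ref{sec:proofs} we replace $H$ by $\tilde H$, which changes every probability by at most $p^{-10}$. Now $r_{ij}:=-\hat\rho_{ij}$ is the cosine of the angle between $\y_i=A^{1/2}Xv_i$ and $\y_j=A^{1/2}Xv_j$. We write $\P_A$ and $\E_A$ for conditioning on $A$. For $(i,j)\in\cE$, the vectors $\y_i,\y_j$ are independent $N(0,A)$ under $\P_A$, and so are
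\[
\y_\pm=(\y_i\pm\y_j)/\sqrt2 .
\]

The spectrum enters through the functions
\begin{equation}\label{eq:GS}
G(z)=-\sum_k\log(1-z\alpha_k),\qquad S(z)=zG'(z)=\sum_k\frac{z\alpha_k}{1-z\alpha_k}.
\end{equation}
With $w=w(z)=\sqrt{1-z}$ we also put
\begin{equation}\label{eq:Phi}
\Phi(z)=1-w+\log\frac{1+w}2,\qquad \Delta(z)=G(z)-m\Phi(z).
\end{equation}
Note that $\Phi'=1/(2(1+w))$ and $\Phi''=1/(4w(1+w)^2)$.

Finally, we recall Wielandt's inequality \cite[Section 7.4]{HJ}. If $H$ is positive definite, $v\perp v'$ and $|\cos_H(v,v')|\ge r$, then
\begin{equation}\label{eq:wie}
\lambda_{\max}(H)/\lambda_{\min}(H)\ge\kappa(r).
\end{equation}

\subsection{Proof of Theorem \ref{thm:sub}}\label{sec:sub}
Here $m\to\infty$. Integration by parts gives, for $r\le3/4$ and $mr^2\to\infty$,
\begin{equation}\label{eq:tail}
\bar F_m(r)\sim\sqrt{\frac2{\pi mr^2}}\,(1-r^2)^{m/2}.
\end{equation}
Define $r_n(x)$ by $|\cE|\bar F_m(r_n(x))=e^{-x}$. For fixed $x\ne x'$ and $r=r_n(x)$ it follows that
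\begin{equation}\label{eq:rn}
r\to\rho,\qquad \frac m2I(r)\sim2L,\qquad mr^2\asymp L,\qquad r_n(x')-r\sim\frac{(x'-x)(1-\rho^2)}{mr}.
\end{equation}

\subsubsection*{Step 1: the conditional intensity}
Let $z_\pm(r)=\pm4r(1\mp r)$, so that $w(z_\pm(r))=1\mp2r$. Since $z_+(\rho)<1$ and $\alpha_1\cip1$, the variable
\[
\Theta_n=\sqrt{\frac{1-4\rho^2}{1-\rho^2}}\,\exp\Big(\frac{\Delta(z_+(\rho))+\Delta(z_-(\rho))}2\Big)
\]
is well defined whp. By Lemma~\ref{lem:clt}, the exponent is asymptotically normal with mean $-\frac12\log(1-\rho^2)-\frac14\log(1-4\rho^2)$ and variance $\sigma^2$. Thus
\begin{equation}\label{eq:Theta}
\Theta_n\cid e^{\sigma Z-\sigma^2/2}.
\end{equation}
We claim that for every fixed $x$ and $(i,j)\in\cE$,
\begin{equation}\label{eq:int}
|\cE|\,\P_A(|r_{ij}|>r_n(x))=e^{-x}\Theta_n+o_\P(1).
\end{equation}
The left-hand side does not depend on $(i,j)$.

Write $r=r_n(x)$ and $z_\pm=z_\pm(r)$. In this step $H$ denotes $4/m$ times the Gram matrix of $(\y_+,\y_-)$, and $f_A$ is its conditional density in the coordinates $(H_{11},H_{22},H_{12})$. Put
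\[
H^*=\operatorname{diag}\Big(\frac1{1-r},\frac1{1+r}\Big),\qquad \ell(H)=\frac m8(z_+H_{11}+z_-H_{22})=\frac{z_+|\y_+|^2+z_-|\y_-|^2}2 .
\]
Then $\ell(H^*)=0$. As $\Phi(z_+)+\Phi(z_-)=\log(1-r^2)$, we have
\begin{equation}\label{eq:mgf}
\E_Ae^{\ell(H)}=e^{(G(z_+)+G(z_-))/2}=(1-r^2)^{m/2}e^{(\Delta(z_+)+\Delta(z_-))/2}.
\end{equation}

Tilt $\P_A$ by $e^{\ell(H)}$. The coordinates of $\y_\pm$ are then independent centered normal variables with variances $a_k^\pm=\alpha_k/(1-z_\pm\alpha_k)$, which are uniformly bounded whp. Moreover,
\[
\sum_ka_k^\pm=G'(z_\pm),\qquad\sum_k(a_k^\pm)^2=G''(z_\pm),\qquad\sum_ka_k^+a_k^-=\frac{G'(z_+)-G'(z_-)}{z_+-z_-}.
\]
By Lemma~\ref{lem:clt}, replacing $G$ by $m\Phi$ changes these quantities by $O_\P(1)$. Under the tilted law, the three coordinates of $\sqrt m(H-H^*)$ are therefore uncorrelated, their means tend to zero, and their variances tend to
\[
s_1^2=\frac2{(1-2\rho)(1-\rho)^2},\qquad s_2^2=\frac2{(1+2\rho)(1+\rho)^2},\qquad s_3^2=\frac1{1-\rho^2}.
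\]
Lyapunov's theorem gives asymptotic normality.

The densities converge as well. Indeed $\sum\alpha_k=m/4+O_\P(1)$ and $\sum\alpha_k^2=m/16+O_\P(1)$, so whp at least $cm$ of the $\alpha_k$ exceed $1/8$. Each such index contributes a factor of modulus at most $(1+c|\theta|^2/m)^{-1/4}$ to the characteristic function at $\theta\in\R^3$. The product of these factors is bounded by the integrable function $(1+c'|\theta|^2)^{-2}$. By Fourier inversion, the tilted density of $\sqrt m(H-H^*)$ converges uniformly, in probability, to the density $\varphi$ of $N(0,\operatorname{diag}(s_1^2,s_2^2,s_3^2))$.

Next we expand $f_2$. The gradient of $mJ/2$ at $H^*$ equals that of $\ell$, and the Hessian of $J/2$ at $H^*$ tends to $\operatorname{diag}(s_1^{-2},s_2^{-2},s_3^{-2})$. By \eqref{eq:fk} and \eqref{eq:Ck}, uniformly on $\mathcal B_M=\{\|H-H^*\|\le M/\sqrt m\}$ with $M$ fixed,
\[
f_2(H)e^{\ell(H)}\sim\frac{s_1s_2s_3}2\,(1-r^2)^{m/2+2}\,m^{3/2}\varphi\big(\sqrt m(H-H^*)\big).
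\]
Here $s_1s_2s_3/2=(1-4\rho^2)^{-1/2}(1-\rho^2)^{-3/2}$. Combining this with \eqref{eq:mgf} and the tightness in Lemma~\ref{lem:clt}, we get
\begin{equation}\label{eq:ratio}
\sup_{\mathcal B_M}|f_A/f_2-\Theta_n|\cip0 .
\end{equation}

Let $\mathcal H$ be the set of $H$ for which $r_{ij}>r$, so that $2|\cE|\int_{\mathcal H}f_2=e^{-x}$. Under $f_2$, the matrix $mH^{-1}$, written in the basis corresponding to $(\y_i,\y_j)$, is Wishart. Its diagonal entries are $\chi^2_{m+1}$ variables independent of its correlation $-r_{ij}$. Given $r_{ij}>r$, we have $r_{ij}-r=O_\P(1/(mr))=o_\P(m^{-1/2})$ by \eqref{eq:rn}, and so $H-H^*=O_\P(m^{-1/2})$. It follows that
\[
\lim_{M\to\infty}\limsup_{n\to\infty}|\cE|\int_{\mathcal H\setminus\mathcal B_M}f_2=0 .
\]
The same holds for $\E f_A$ in place of $f_2$, by the total variation bound. Markov's inequality, \eqref{eq:ratio} and the symmetry of $r_{ij}$ under $\P_A$ now give \eqref{eq:int}.

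\subsubsection*{Step 2: conditional Poisson approximation}
Let $U$ be a finite union of intervals $(x,x']$ with $-\infty<x<x'\le\infty$, and put $r=r_n(\inf U)$ and $\mu(U)=\int_Ue^{-x}dx$. For $a\in\cE$ let $B_a$ be the indicator of $\{T_a\in U\}$. By \eqref{eq:int},
\[
\nu:=\E_AN_n(U)=\mu(U)\Theta_n+o_\P(1).
\]
Put $\epsilon=L^{-2}$, and for $a=(i,j)$ let
\begin{equation}\label{eq:nbh}
\cN(a)=\{l:\ |R_{li}|>\epsilon\text{ or }|R_{lj}|>\epsilon\}.
\end{equation}
By \eqref{A}, $|\cN(a)|\le CL^4$. We call $b\in\cE$ \emph{near} $a$ if it has an index in $\cN(a)$, and \emph{far} otherwise.

Fix $a=(i,j)$. Append two independent standard normal columns to $X$, and replace each $v_l$ by
\[
v_l^a=v_l+R_{li}(e_{p+1}-v_i)+R_{lj}(e_{p+2}-v_j)\in\R^{p+2}.
\]
Since $v_i\perp v_j$, the new vectors have Gram matrix $R$ and are orthogonal to $v_i$ and $v_j$. Denote the resulting variables by $r_b^a$, $T_b^a$, $B_b^a$ and $N_n^a$. Under $\P_A$ they have the same joint law as the original ones and are independent of $B_a$.

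By \cite[Lemma 1.1.1]{BHJ} there is a function $g$ with $|g|\le1$ and $\nu g(k+1)-kg(k)=\mathbf 1_{\{k=0\}}-e^{-\nu}$ for $k\ge0$. Hence
\begin{align*}
|\P_A(N_n(U)=0)-e^{-\nu}|&=\Big|\sum_a\E_A\big[B_a\big(g(N_n^a(U)+1)-g(N_n(U))\big)\big]\Big|\\
&\le2\sum_a\E_A\Big[B_a\Big(\sum_{b\text{ near}}B_b^a+\sum_{b\text{ near},\,b\ne a}B_b+\sum_{b\text{ far}}|B_b-B_b^a|\Big)\Big].
\end{align*}
By independence, the first inner sum contributes at most $C\nu^2L^4/p=o_\P(1)$. By Lemma~\ref{lem:pairs}(b),(c), the contribution of the second has expectation at most
\[
Cp^2L^8p^{-2-\delta}+Cp^3L^4p^{-3-\delta}+Cp^{-6}\to0 .
\]

For the third sum let $b=(l,l')$ be far. The orthonormal pairs $(v_l,v_{l'})$ and $(v_l^a,v_{l'}^a)$ differ by $O(\epsilon)$ and together span at most four dimensions. By Lemma~\ref{lem:pairs}(a), $|r_b-r_b^a|\le C\epsilon r$ outside an event of probability at most $2p^{-10}$. The exceptional events contribute $O(p^{-6})$ in expectation. Since $\epsilon r=o(1/(mr))$, \eqref{eq:rn} shows the following for each fixed $\eta\in(0,1)$ and large $n$: outside the exceptional event, $B_b\ne B_b^a$ forces $T_b^a$ to lie within $\eta$ of a finite endpoint of $U$. By independence and \eqref{eq:int}, these terms contribute at most $\nu(C\eta\Theta_n+o_\P(1))$. As $\eta$ is arbitrary,
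\[
\P_A(N_n(U)=0)-e^{-\mu(U)\Theta_n}\cip0 .
\]

Together with \eqref{eq:Theta} this gives $\P(N_n(U)=0)\to\P(N(U)=0)$. We also have $\E N_n(U)\to\mu(U)=\E N(U)$. The process $N$ is simple and has no fixed atoms, so these two facts imply $N_n\cid N$ by Kallenberg's theorem \cite[Theorem 4.7]{Ka}. The statements about the maximum follow by taking $U=(x,\infty]$ and using \eqref{eq:rn}. \qed

\subsection{Proof of Theorems \ref{thm:tw} and \ref{thm:hard}}
In both theorems $m\le CL$ and $m(w_n-2)\asymp mw_n\asymp L$. Define $\hat w$, whp, by
\begin{equation}\label{eq:what}
\Psi(\hat w)=\frac{4L}m+\frac{\omega-1}2 .
\end{equation}
Since $\Psi'(w)=w/(1+w)$, \eqref{eq:omega} gives $\hat w/w_n\cip1$. The main task is to show that
\begin{equation}\label{eq:key}
\kappa(M_n)=\frac{\hat w^2-1}{\omega}\big(1+O_\P(L^{-0.68})\big).
\end{equation}

Put $z=\omega(1-L^{-0.7})$ and $F(t)=-\frac12(G(z)+G(-t))$. We have $\Phi(1)+\Phi(-t)=-\Psi(\sqrt{1+t})$. So Lemma~\ref{lem:edge} gives, uniformly for $1\le t\le L^3$,
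\[
F(t)=\frac m2\Big(\Psi(\sqrt{1+t})-\frac{\omega-1}2\Big)+O_\P(L^{0.3}).
\]
With $t_\pm=\hat w^2(1\pm L^{-0.68})^2-1$ we obtain, whp,
\begin{equation}\label{eq:F}
F(t_+)\ge2L+cL^{0.32},\qquad F(t_-)\le2L-cL^{0.32}.
\end{equation}
The numbers $\kappa_\pm=t_\pm/z$ are both of the form on the right of \eqref{eq:key}, and $1<\kappa_\pm\le L^{5/2}$ whp. In Steps 1--4 we condition on $A$, and all assertions about $A$ hold whp.

\subsubsection*{Step 1: the upper bound}
For independent $N(0,A)$ vectors $\y,\y'$, Markov's inequality gives
\[
\P_A(|\y|^2\ge\kappa_+|\y'|^2)\le\E_Ae^{(z|\y|^2-t_+|\y'|^2)/2}=e^{-F(t_+)}.
\]
Suppose that $\kappa(|r_{ij}|)\ge\kappa_+(1+1/L)$ for some $(i,j)\in\cE$. By \eqref{eq:wie}, the eigenvalues $h\ge h'$ of the Gram matrix of $(\y_i,\y_j)$ satisfy $h/h'\ge\kappa_+(1+1/L)$. Consider the rotated pairs
\[
\y=\y_i\cos\theta+\y_j\sin\theta,\qquad\y'=-\y_i\sin\theta+\y_j\cos\theta,
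\]
with $\theta$ in a fixed grid of mesh $L^{-2}$. For one of them, $|\y|^2\ge(1-L^{-4})h$ and $|\y'|^2\le h'+L^{-4}h$, which implies $|\y|^2\ge\kappa_+|\y'|^2$. Each rotated pair consists of independent $N(0,A)$ vectors. By \eqref{eq:F},
\[
\P_A\big(\kappa(M_n)\ge\kappa_+(1+1/L)\big)\le Cp^2L^2e^{-F(t_+)}\to0 .
\]

\subsubsection*{Step 2: a change of measure}
Write $t=t_-$ and $t_n=w_n^2-1$. The ratio $S(-t)/S(-t_n)$ lies between $1$ and $t/t_n$. Lemma~\ref{lem:loop}(a), applied at $t_n$ and $2t_n$, therefore gives
\begin{equation}\label{eq:St}
|S(-t)|=\frac m2(w_n-1)+o_\P(L),\qquad|S(-2t)|=\frac m2\big(\sqrt{2w_n^2-1}-1\big)+o_\P(L).
\end{equation}
Consider two independent $N(0,A)$ vectors $\y,\y'$, and write the coordinates of $\y_\pm=(\y\pm\y')/\sqrt2$ as $\sqrt{\alpha_k}\,g_k^\pm$. Let $\Q$ be the law under which the $g_k^\pm$ are independent, $g_1^+$ is uniform on $[0,L]$, and
\[
g_k^+\sim N(0,a_k)\ \ (k\ge2),\quad g_k^-\sim N(0,b_k)\ \ (k\ge1),\qquad a_k=\frac1{1-z\alpha_k},\quad b_k=\frac1{1+t\alpha_k}.
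\]
Let $e^{\ell}$ be the density of $\Q$ with respect to $N(0,A)^{\otimes2}$. The two marginals of $\Q$ agree, and we let $e^{\ell_1}$ be their density with respect to $N(0,A)$. We claim that there is an event $\mathcal T$ with $\Q(\mathcal T)\ge L^{-2}$ on which
\begin{equation}\label{eq:T}
|\y_+|^2\ge\kappa_-|\y_-|^2,\qquad|\y|,|\y'|\ge1,\qquad\ell\le2L-cL^{0.32},\qquad\ell_1(\y),\ell_1(\y')\le(1-c)L .
\end{equation}

By Lemma~\ref{lem:edge}, $\sum(a_k-1)=S(z)\le m/2+o_\P(L)$. Also $\sum(1-b_k)=|S(-t)|$ and $a_k\le L^{0.7}$. Hence
\begin{equation}\label{eq:var}
\sum_k(a_k-1)^2+\sum_k(1-b_k)^2\le CL^{1.7}.
\end{equation}
Consider
\[
Y=t|\y_-|^2-z\sum_{k\ge2}\alpha_k(g_k^+)^2 .
\]
By \eqref{eq:St}, its $\Q$-mean lies between $\frac m2(w_n-2)+o_\P(L)$ and $CL$. By \eqref{eq:var}, its variance is $O(L^{1.7})$.

Let $\ell'$ and $\ell_1'$ be the contributions of the coordinates $k\ge2$ to $\ell$ and $\ell_1$. Under $\Q$ the $k$th coordinate of $\y$ has variance $\alpha_k(a_k+b_k)/2$ for $k\ge2$. Both $\ell'$ and $\ell_1'$ have variance $O(L^{1.7})$ by \eqref{eq:var}, and
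\[
\E_\Q\big[\tfrac12\ell'-\ell_1'(\y)\big]=\frac12\sum_{k\ge2}\log\frac{a_k+b_k}{2\sqrt{a_kb_k}}\ge c\sum_{k\ge2}(1-b_k)^2\ge c\big(|S(-t)|-\tfrac12|S(-2t)|-1\big)\ge cL .
\]
The first inequality uses $\log(a_k/b_k)\ge1-b_k$. The second uses $\frac s{1+s}-\frac s{1+2s}\le(\frac s{1+s})^2$ with $s=t\alpha_k$. The third follows from \eqref{eq:St} and $w_n\ge2$.

By Chebyshev's inequality, with $\Q$-probability tending to one,
\[
cL\le Y\le CL,\qquad\max(\ell_1'(\y),\ell_1'(\y'))\le\tfrac12\ell'-cL,\qquad(g_1^-)^2\le b_1\log L .
\]
These conditions do not involve $g_1^+$. Let $\mathcal T$ be the event that they hold and that, in addition, $z\alpha_1(g_1^+)^2\in[Y,Y+1]$. The last condition places $g_1^+$ in a subinterval of $[0,L]$ of length at least $c/\sqrt L$, so $\Q(\mathcal T)\ge L^{-2}$.

On $\mathcal T$ we have $0\le z|\y_+|^2-t|\y_-|^2\le1$ and $(g_1^+)^2\asymp L$. This gives the first two assertions in \eqref{eq:T}. The third follows from \eqref{eq:F} and
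\[
\ell=F(t)+\frac{z|\y_+|^2-t|\y_-|^2}2+\frac{(1-z\alpha_1)(g_1^+)^2}2+O(\log L)=F(t)+O(L^{0.3}).
\]
On $\mathcal T$ the first coordinate contributes $(g_1^+)^2/2+O(\log L)$ to $\ell$. The $\Q$-density of $(g_1^+\pm g_1^-)/\sqrt2$ is at most $\sqrt2/L$, so this coordinate contributes at most $(g_1^+)^2/4+o(L)$ to $\ell_1$. Thus $\ell_1\le\ell/2-cL$ for both vectors, which completes the proof of \eqref{eq:T}.

\subsubsection*{Step 3: a second moment bound}
Let $\tilde\y_i$, $i\in\mathcal V\subset\{1,\dots,p\}$, be independent $N(0,A)$ vectors, and let $\cE'$ be a set of at least $p^2L^{-C}$ pairs in $\mathcal V$. The variable
\[
\Xi=\sum_{(i,j)\in\cE'}(e^\ell\mathbf 1_{\mathcal T})(\tilde\y_i,\tilde\y_j)
\]
has mean $|\cE'|\,\Q(\mathcal T)\ge p^2L^{-C-2}$. By \eqref{eq:T}, each summand has second moment at most $p^2e^{-cL^{0.32}}$. Its conditional mean given either argument is at most $e^{\ell_1}\mathbf 1_{\{\ell_1\le(1-c)L\}}$. Two summands with one common index therefore have product moment at most $p^{1-c}$. Summands with disjoint indices are independent. Consequently
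\[
\operatorname{Var}_A\Xi\le p^4e^{-cL^{0.32}}+Cp^{4-c}=o\big((\E_A\Xi)^2\big),
\]
and whp some pair in $\cE'$ satisfies \eqref{eq:T}. The cosine of its angle is at least
\[
\frac{|\y_+|^2-|\y_-|^2}{|\y_+|^2+|\y_-|^2}\ge\frac{\kappa_--1}{\kappa_-+1}.
\]

\subsubsection*{Step 4: removing the correlations}
Select each index independently with probability $\delta=L^{-40}$. Then discard every selected $i$ for which the sum of $R_{il}^2$ over the selected $l\ne i$ exceeds $L^{-20}$. By Markov's inequality and \eqref{A}, each pair in $\cE$ survives with probability at least $\delta^2/2$. So there is a deterministic set $\mathcal V$ which contains at least $\delta^2|\cE|/2$ pairs of $\cE$, and whose principal submatrix $R_{\mathcal V}$ satisfies
\[
|(R_{\mathcal V}^{1/2}-\I)e_i|\le|(R_{\mathcal V}-\I)e_i|\le L^{-10},\qquad i\in\mathcal V .
\]
For $i\in\mathcal V$ we can write $\y_i=\sum_{l\in\mathcal V}(R_{\mathcal V}^{1/2})_{il}\tilde\y_l$ with independent $N(0,A)$ vectors $\tilde\y_l$. By Gaussian concentration and $\tr A=O_\P(m)$ (Lemma~\ref{lem:edge}), whp
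\[
\max_{i\in\mathcal V}|\y_i-\tilde\y_i|\le L^{-10}\big(\sqrt{\tr A}+2\sqrt{\alpha_1L}\big)\le L^{-9}.
\]
The two vectors found in Step 3 have length at least one. Hence $M_n\ge\frac{\kappa_--1}{\kappa_-+1}-CL^{-9}$, and so $\kappa(M_n)\ge\kappa_-(1-1/L)$ whp. With Step 1 this proves \eqref{eq:key}.

\subsubsection*{Step 5: conclusion}
Let $m\to\infty$. By \eqref{eq:omega} and \eqref{eq:what},
\[
\hat w-w_n=\frac{1+w_n}{2w_n}(\omega-1)+O_\P(m^{-4/3}).
\]
Since $L^{-0.68}=o(m^{-2/3})$, \eqref{eq:key} yields
\[
\log\kappa(M_n)-\log(w_n^2-1)=\frac{w_n-2}{w_n-1}(1-\omega)+o_\P(m^{-2/3}).
\]
If instead $m$ is fixed, then $\hat w=(4L/m)(1+o_\P(1))$, and \eqref{eq:key} yields
\[
2L^2(1-M_n)=\frac{m^2\omega}4(1+o_\P(1)).
\]
Both limit laws now follow from \eqref{eq:omega}.

It remains to express $\omega$ through $\lambda_*$. The Chevet--Gordon inequality \cite{Go} states that $\E_A\|A^{1/2}X\|\le\sqrt{\alpha_1p}+\sqrt{\tr A}$. The length of the first row of $A^{1/2}X$ is a lower bound for its norm. Gaussian concentration thus gives $\|A^{1/2}X\|=\sqrt{\alpha_1p}+O_\P(\sqrt m)$. Therefore
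\[
\frac{4p\lambda_*}{m^2}=\frac p{\|A^{1/2}X\|^2}=\omega\big(1+O_\P(\sqrt{m/p})\big).
\]
The error is negligible because $m\le CL$. \qed

\subsection{Proof of Corollary \ref{cor}}
The number of false edges is $N_n([-\log(|\cE|t_n),\infty])$, where $t_n$ is the threshold for the $p$-values and $|\cE|t_n\to\pi_0\tau$. For $\gamma<\gamma_c$ the claim follows from Theorem~\ref{thm:sub}.

Let $\gamma>\gamma_c$. Passing to subsequences, we may assume that $m$ is fixed or tends to infinity. If $\gamma<\infty$, then $w_n\to w>2$, and \eqref{eq:key} gives $I(M_n)\cip\log\frac{w^4}{4(w^2-1)}$. This limit is smaller than $\Psi(w)=4\gamma$, because $\Psi(w)-\log\frac{w^4}{4(w^2-1)}$ vanishes at $w=2$ and has derivative $\frac{(w-2)^2}{w(w-1)}$. If $\gamma=\infty$, then $I(M_n)=O_\P(\log w_n)=o_\P(L/m)$. In both cases $\frac m2I(M_n)\le(2-c)L$ whp. Since $\bar F_m(r)\ge cm^{-1/2}e^{-mI(r)/2}$ for all $r\in[0,1)$, we get $p^2\bar F_m(M_n)\cip\infty$. Hence whp no false edge is selected. \qed

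\section{Auxiliary results}\label{sec:aux}

We keep the notation of Section~\ref{sec:red} and put
\[
S_0(z)=mz\Phi'(z)=\frac m2(1-w),\qquad\xi=S-S_0 .
\]
Thus $\Delta'(z)=\xi(z)/z$.

\begin{lemma}\label{lem:loop}
The following hold for all $m\ge1$ and $p\ge10$.
\begin{enumerate}
\item[(a)] If $0\le t\le p$, then $\|\xi(-t)\|_2\le C$.
\item[(b)] If $|z|\le10$ and $\eta=|\Im z|>0$, then $\|\xi(z)\|_2\le C\eta^{-1}\big(1+(m\eta^2)^{-1}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The eigenvalues have a density $e^{-\mathcal U}$ proportional to $\prod_{k<l}|\lambda_k-\lambda_l|\prod_k\lambda_k^{m/2-1}e^{-\lambda_k/2}$. For $z\notin[0,\infty)$ let
\[
u=\frac{m^2z}{4d},\qquad h_k=h_k(z)=\frac{z\alpha_k}{1-z\alpha_k}=\frac u{\lambda_k-u},\qquad Q=\sum_k|h_k|^2 .
\]
In both parts $|u|\le1$, because $d\ge m^2p$. Consider the vector field $\mathcal X_z=\sum_k\lambda_kh_k\partial_k$. We have
\[
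\lambda_kh_k=u(1+h_k),\qquad\partial_k(\lambda_kh_k)=-h_k^2,\qquad\frac{\lambda_kh_k-\lambda_lh_l}{\lambda_k-\lambda_l}=-h_kh_l .
\]
Consequently
\[
D(z):=2(\operatorname{div}\mathcal X_z-\mathcal X_z\mathcal U)=(m-2-u)S-S^2-\sum_kh_k^2-\frac{m^2z}4 .
\]
Since $S_0(m-S_0)=m^2z/4$, this can be written as
\begin{equation}\label{eq:loop}
(m-S_0-S)\,\xi=D+(2+u)S+\sum_kh_k^2 .
\end{equation}
For smooth $\psi$ with $\psi$ and $\mathcal X_z\psi$ bounded, integration by parts gives
\begin{equation}\label{eq:ibp}
\E[\psi D(z)]=-2\,\E[\mathcal X_z\psi].
\end{equation}
There are no boundary terms, since $\lambda_kh_ke^{-\mathcal U}$ vanishes at $\lambda_k=0$, at infinity and where two eigenvalues meet. Integrating by parts twice gives the usual identity
\[
\E(\operatorname{div}\mathcal X-\mathcal X\mathcal U)^2=\E\big[\nabla^2\mathcal U(\mathcal X,\mathcal X)+\tr((\nabla\mathcal X)^2)\big]
\]
for $\mathcal X=\Re\mathcal X_z$ and $\mathcal X=\Im\mathcal X_z$. Adding the two cases, we obtain
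\begin{equation}\label{eq:D2}
\E|D|^2=4\,\E\Big[\sum_{k<l}|h_kh_l|^2+\Big(\frac m2-1\Big)Q+\sum_k|h_k|^4\Big]\le\E[4Q^2+2mQ].
\end{equation}

(a) Let $z=-t<0$. Then $u<0$ and $-1<h_k<0$, so $Q\le|S|$. From $\E D=0$ we get $\E S^2\le\E|S|+m^2t/4$, and hence $\|S\|_2\le1+m\sqrt t/2$. By \eqref{eq:D2}, $\|D\|_2\le Cmw$. As $m-S_0-S=m(1+w)/2+|S|$, equation \eqref{eq:loop} gives $|\xi|\le2|D|/(mw)+4$.

(b) We may assume $\Im z>0$. Put
\[
B=\frac{\Im S}\eta=\sum_k\frac{\alpha_k}{|1-z\alpha_k|^2},\qquad B_0=\frac{\Im S_0}\eta=\frac m{4\Re w}\ge cm .
\]
If $|z|\alpha_k\le2$, then $|h_k|+|h_k|^2\le C\alpha_k/|1-z\alpha_k|^2$. Otherwise $|h_k|\le2$ and $|h_k(-10)|\ge2/3$. Hence $\sum|h_k|+Q\le C(B+|S(-10)|)$. By (a) and \eqref{eq:D2}, the right-hand side of \eqref{eq:loop} has $L^2$ norm at most $C(\|B\|_2+B_0)$. On the left-hand side,
\[
|m-S_0-S|\ge\eta(B+B_0),\qquad|\xi|\ge\eta|B-B_0| .
\]
Thus $\eta^2(\|B\|_2^2-B_0^2)\le C(\|B\|_2+B_0)$, that is, $\|B\|_2\le B_0+C\eta^{-2}$. A second use of \eqref{eq:loop} gives $\|\xi\|_2\le C(B_0+\eta^{-2})/(\eta B_0)$, which proves (b).
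\end{proof}

\begin{lemma}\label{lem:clt}
Let $m\to\infty$, let $0<b<1$, and let $\mathbb D$ be the open disc with diameter $(-4,b)$. Then $\Delta$ is holomorphic on $\mathbb D$ whp and converges in distribution, locally uniformly, to a random holomorphic function. On $(-4,b)$ the limit is Gaussian, with mean and covariance
\[
\log\frac2{1+w}-\frac12\log w\qquad\text{and}\qquad2\log\frac{(1+w)(1+w')}{2(w+w')},
\]
where $w=w(z)$ and $w'=w(z')$.
\end{lemma}

\begin{proof}
By \eqref{eq:omega}, whp $b\alpha_1<1$, and then $\xi$ is holomorphic near the closure of $\mathbb D$. Lemma~\ref{lem:loop}(b) gives $\E\log^+|\xi(z)|\le C+3\log^+(1/|\Im z|)$, which is integrable over $\partial\mathbb D$. Since $\log^+|\xi|$ is subharmonic, its supremum on each compact subset of $\mathbb D$ is $O_\P(1)$. By Montel's theorem, $\xi$ is tight for locally uniform convergence. In particular $S/m\cip(1-w)/2$, together with all derivatives.

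Let $z\in(-4,0)$. We have $m-S_0-S=mw-\xi$ and $\sum h_k^2=zS'-S$, so \eqref{eq:loop} gives
\begin{equation}\label{eq:lin}
\xi(z)=\frac{D(z)}{mw}+\mu_0(z)+o_\P(1),\qquad\mu_0(z)=\frac{1-w}{2w}+\frac z{4w^2}.
\end{equation}
The error is bounded in $L^2$ by the proof of Lemma~\ref{lem:loop}(a), so it tends to zero in $L^1$. For $z'\in(-4,0)$ we have
\[
\mathcal X_zS(z')=-z'\partial_{z'}\sum_kh_k(z)h_k(z'),\qquad\sum_kh_k(z)h_k(z')=\frac{z'S(z)-zS(z')}{z-z'},
\]
where the quotient is extended by continuity to $z=z'$. It follows that
\[
-\frac{2\,\mathcal X_zS(z')}{mw}\cip\frac{z'}w\,\partial_{z'}\frac{(1-w)(1-w')}{w+w'}=\frac{zz'}{2ww'(w+w')^2}=:C_0(z,z').
\]
This convergence also holds in $L^1$, because $|\mathcal X_zS(z')|\le|S(z)|$.

Let $Y=\sum_lc_l\xi(z_l)$ be a finite real linear combination with $z_l\in(-4,0)$, and let $\phi_n(\theta)=\E e^{\ii\theta Y}$. By \eqref{eq:lin} and \eqref{eq:ibp} with $\psi=e^{\ii\theta Y}$,
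\[
\phi_n'(\theta)=\Big(\ii\sum_lc_l\mu_0(z_l)-\theta\sum_{l,l'}c_lc_{l'}C_0(z_l,z_{l'})\Big)\phi_n(\theta)+o(1)
\]
locally uniformly in $\theta$. So every subsequential limit of $\xi$ is Gaussian on $(-4,0)$, with mean $\mu_0$ and covariance $C_0$.

The center of $\mathbb D$ lies in $(-4,0)$. The Taylor coefficients of the limit at the center are almost sure limits of linear combinations of its values on that interval. Hence the limit is unique in law and Gaussian. Almost sure convergence of jointly Gaussian variables implies convergence in $L^2$, so the formulas for $\mu_0$ and $C_0$ extend analytically to $(-4,b)$. Finally $\Delta(z)=\int_0^z\xi(s)\,ds/s$. Integrating $\mu_0$ and $C_0$ with the substitution $s=1-w^2$ gives the stated mean and covariance.
\end{proof}

\begin{lemma}\label{lem:edge}
Suppose that $m\le CL$ and that $m$ is fixed or tends to infinity. Let $z=\omega(1-L^{-0.7})$. Then $\tr A=O_\P(m)$, $\sup_{1\le t\le L^3}|\Delta(-t)|=O_\P(\log L)$, and
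\[
G(z)=m\Phi(1)+\frac m2(\omega-1)+O_\P(L^{0.3}),\qquad S(z)\le\frac m2+o_\P(L).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:omega}, $\omega$ and $1/\omega$ are tight. Thus $\tr A\le(1+\alpha_1)|S(-1)|=O_\P(m)$. Next, $\Delta(-1)=O_\P(1)$. For fixed $m$ this follows from $|G(-1)|\le\tr A$, and for $m\to\infty$ from Lemma~\ref{lem:clt}. By Lemma~\ref{lem:loop}(a), $\E\int_1^{L^3}|\xi(-t)|\,dt/t\le C\log L$, which gives the bound on $\Delta(-t)$.

Let $z'=\omega(1-L^{-0.7}/2)$. We show that for $x\in\{z,z'\}$,
\begin{equation}\label{eq:Gx}
G(x)=m\Phi(1)+\frac m2(x-1)+O_\P(L^{1/4}\log L).
\end{equation}
This gives the formula for $G(z)$. By convexity it also gives
\[
G'(z)\le\frac{G(z')-G(z)}{z'-z}=\frac m2+O_\P(L^{0.95}\log L).
\]
As $m(z-1)=o_\P(L)$, the bound on $S(z)=zG'(z)$ follows.

For fixed $m$, \eqref{eq:Gx} holds because $0\le G(x)\le C(\log L)\,x\tr A$. Let $m\to\infty$, and put $\eta=m^{-1/2}$ and $\zeta=1+\ii\eta$. Whp $|x-1|\le\eta$ and $\alpha_1\le2$. The numbers $s_k=(x-\zeta)\alpha_k/(1-\zeta\alpha_k)$ then satisfy
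\[
|1-s_k|=\frac{1-x\alpha_k}{|1-\zeta\alpha_k|}\ge\frac cL,\qquad\text{and hence}\qquad\big|\log|1-s_k|+\Re s_k\big|\le C|s_k|^2\log L .
\]
By Lemma~\ref{lem:loop}(b),
\[
\sum_k|s_k|^2\le4\eta\Im S(\zeta)=O_\P(m\eta^{3/2}+1)=O_\P(m^{1/4}).
\]
Summing over $k$, we obtain
\[
G(x)=\Re\big[G(\zeta)+(x-\zeta)G'(\zeta)\big]+O_\P(m^{1/4}\log L).
\]
Lemma~\ref{lem:clt} with $b=1/2$ gives $\Delta(\ii)=O_\P(1)$. Integrating the bound of Lemma~\ref{lem:loop}(b) along the segments from $\ii$ to $1+\ii$ and from $1+\ii$ to $\zeta$ gives $\Delta(\zeta)=O_\P(\log m)$. The same bound gives $(x-\zeta)\Delta'(\zeta)=O_\P(1)$. So we may replace $G$ by $m\Phi$ inside the brackets. Finally $\Phi'(s)=\frac12+O(|1-s|^{1/2})$, whence
\[
\Phi(\zeta)+(x-\zeta)\Phi'(\zeta)=\Phi(1)+\frac{x-1}2+O(\eta^{3/2}).
\]
This proves \eqref{eq:Gx}.
\end{proof}

The last lemma concerns the exact inverse Wishart law.

\begin{lemma}\label{lem:pairs}
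Assume the conditions of Theorem~\ref{thm:sub}. Let $r=r_n(x)$ for a fixed $x$, let $\epsilon=L^{-2}$, and define $\cN(a)$ by \eqref{eq:nbh}. There is $\delta>0$ such that the following hold for large $n$.
\begin{enumerate}
\item[(a)] Let $k\le4$. If two orthonormal pairs in $\R^k$ differ by $O(\epsilon)$, then with probability at least $1-p^{-10}$ their values of $\cos_{H_k}$ differ by at most $C\epsilon r$.
\item[(b)] For distinct $a,b\in\cE$ we have $\P(|\hat\rho_a|>r,\,|\hat\rho_b|>r)\le p^{-2-\delta}$.
\item[(c)] If $b$ has an index outside $\cN(a)$, this probability is at most $p^{-3-\delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:fk} and \eqref{eq:Ck}, for fixed $\theta\in(0,1)$ and $k\le4$,
\begin{equation}\label{eq:ldp}
\E e^{(1-\theta)mJ(H_k)/2}=C_k(\theta m)/C_k(m)\le C_\theta .
\end{equation}
Note that $J(H)$ is the sum of $\phi(h)=\log h+1/h-1$ over the eigenvalues $h$ of $H$. The function $\phi\ge0$ has compact sublevel sets in $(0,\infty)$. Its only critical point is $1$, where $\phi(1)=0$ and $\phi''(1)=1$.

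(a) By \eqref{eq:ldp} and $mr^2\asymp L$, we have $J(H_k)\le Cr^2$ with probability at least $1-p^{-10}$. On this event $\|H_k-\I\|\le Cr$ and $\|H_k^{-1}\|\le C$. For an orthonormal pair $(v,v')$, the numerator of $\cos_{H_k}$ equals $v^\top(H_k-\I)v'$. It is $O(r)$ and changes by $O(\epsilon r)$ between the two pairs. The denominator is bounded below and changes by $O(\epsilon)$.
\smallskip

For (b) and (c) we need an elementary minimization. Let $\kappa=\kappa(r)$ and $0\le s<\kappa-1$. Then
\begin{equation}\label{eq:min}
\min_{h/h'\ge\kappa}\Big(\phi(h)+\phi(h')+\frac sh\Big)=I(r)+2\log\Big(1+\frac s{1+\kappa}\Big).
\end{equation}
Indeed, the only critical point $(1+s,1)$ violates the constraint, so the minimum has $h'=h/\kappa$. On this line the function equals $2\log h-\log\kappa+(1+\kappa+s)/h-2$, whose unique minimum is at $h=(1+\kappa+s)/2$. For $s=0$ the unique minimizer is $(h,h')=(\frac1{1-r},\frac1{1+r})$.
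\smallskip

(b) Let $a=(i,j)$ and $b=(l,l')$. Compress $H$ to the span of $v_i,v_j,v_l,v_{l'}$, which has dimension $3$ or $4$. By \eqref{eq:ldp} and \eqref{eq:rn}, it suffices to show that the two exceedances force $J(H)\ge(1+c)I(r)$.

Suppose not. Then along a subsequence there are matrices $H$ and vectors for which both exceedances hold and $J(H)\le(1+o(1))I(r)$. The matrices $(H-\I)/r$ are bounded. We may assume that they converge to a matrix $B$ and that the vectors converge. By \eqref{A}, the limits of the planes $\operatorname{span}(v_i,v_j)$ and $\operatorname{span}(v_l,v_{l'})$ are distinct. Apply \eqref{eq:wie} to the compression of $H$ to either plane and pass to the limit. The eigenvalues $\beta\ge\beta'$ of the compression of $B$ to that plane satisfy
\begin{equation}\label{eq:con}
(1-\rho)\beta-(1+\rho)\beta'\ge2 .
\end{equation}
By interlacing, so do the extreme eigenvalues of $B$.

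Put $\phi_\rho(\beta)=\phi(1+\rho\beta)/\rho^2$ if $\rho>0$, and $\phi_0(\beta)=\beta^2/2$. The sum of $\phi_\rho$ over the eigenvalues of $B$ is at most $I(\rho)/\rho^2$, read as $1$ if $\rho=0$. This value is the minimum of $\phi_\rho(\beta)+\phi_\rho(\beta')$ under \eqref{eq:con}, and it is attained only at $(\frac1{1-\rho},-\frac1{1+\rho})$. For $\rho>0$ this is \eqref{eq:min}, and for $\rho=0$ it is immediate. So $B$ has these two eigenvalues, and all its other eigenvalues vanish. Interlacing and \eqref{eq:con} now show that both compressions have these same two eigenvalues. Each plane is therefore spanned by the two extreme eigenvectors of $B$. This contradicts the fact that the planes are distinct.
\smallskip

(c) Suppose that $l'\notin\cN(a)$. Let $E=\operatorname{span}(v_i,v_j,v_l)$, which has dimension $2$ or $3$. By \eqref{A} and $R_{ll'}=0$, the projection of $v_{l'}$ on $E$ has length $O(\epsilon)$. Hence there is a unit vector $e\perp E$ with $|e-v_{l'}|\le C\epsilon$. By (a), at a cost of $p^{-10}$ we may replace the event $\{|\hat\rho_b|>r\}$ by $\{|\cos_H(v_l,e)|>r'\}$, where $r'=r(1-C\epsilon)$.

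Write the compression of $H$ to $E\oplus\R e$ as $mV^{-1}$ with $V$ Wishart, and let $H_E$ be the compression to $E$. By \cite[Theorem 3.2.10]{Mu}, the vector $\zeta=V_{Ee}/\sqrt{V_{ee}}$ is standard normal and independent of the Schur complement $V_{EE}-\zeta\zeta^\top=mH_E^{-1}$. Block inversion and the Cauchy--Schwarz inequality give
\[
\cos_H^2(v_l,e)=\frac Y{m+\zeta^\top H_E\zeta}\le\frac Y{m+Y},\qquad Y=\frac{(v_l^\top H_E\zeta)^2}{v_l^\top H_Ev_l}.
\]
Given $H_E$, the variable $Y$ is the square of a centered normal variable with variance at most $\|H_E\|$. With $s=r^2/(1-r^2)$ we obtain, for large $n$,
\[
\P\big(|\cos_H(v_l,e)|>r'\mid H_E\big)\le\exp\Big(-\frac{(1-\theta)ms}{2\|H_E\|}\Big).
\]
On the event $\{|\hat\rho_a|>r\}$, \eqref{eq:wie} and \eqref{eq:min} give
\[
J(H_E)+\frac s{\|H_E\|}\ge I(r)+2\log\Big(1+\frac{r^2}{2(1+r)}\Big)\ge I(r)+2\log\Big(1+\frac{r^2}3\Big)\ge1.55\,I(r).
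\]
Here we used $r\le1/2$. The ratio $2\log(1+r^2/3)/I(r)$ decreases in $r$, and at $r=1/2$ it equals $2\log(13/12)/\log(4/3)>0.55$. By \eqref{eq:ldp} and \eqref{eq:rn}, the probability in question is at most $p^{-10}+C_\theta\,p^{-3.1(1-\theta)+o(1)}$. Taking $\theta$ small proves (c).
\end{proof}

\end{document}
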